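\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RS}{\mathcal{R}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fwd}{\operatorname{fwd}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\orig}[1]{\langle #1\rangle}
\newcommand{\view}{\mathrel{\triangleleft}}
\newcommand{\FP}{\mathsf{FP}}

\title{The Price of Non-Sequentiality in Orthogonal Rewriting\\ Is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

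\begin{abstract}
We study how quickly normal forms can be found in \emph{orthogonal term rewrite
systems}, with no assumption of termination or sequentiality. We introduce a
strategy that works on terms with sharing and reaches the normal form in at most
$k(k+1)/2$ steps whenever \emph{some} derivation of length $k$ reaches it. The
strategy never consults right-hand sides in advance, and among deterministic
strategies of this kind the exponent $2$ is optimal.

A variant of the strategy runs on a Turing machine in time polynomial in the size
of the input and the length of its standard (call-by-name) derivation. Thus the
length of standard derivations is an invariant cost model for \emph{every} orthogonal
system, although it is undecidable whether a redex is needed. The same holds for
the length of shortest derivations if only normal forms are duplicated. Both
invariance results fail in the presence of parallel or, unless $\m{P}=\m{NP}$.
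\end{abstract}

\section{Introduction}

Complexity analysis of term rewrite systems (TRSs for short) counts rewrite steps.
Such a count says something about the computed function only if a conventional
machine can obtain the result in time polynomial in that count. A cost model with
this property is called \emph{invariant}. Invariance results for
rewriting~\cite{DLM09,DLM09b,AM10} are what allows Avanzini and Moser to pass from
their polynomial path order to the class $\FP$ of polynomial time computable
functions~\cite{AM12}. The order bounds the length of innermost derivations, and a
machine can follow an innermost derivation.

These results rely on the machine knowing which derivation to follow. They count
the steps of a strategy that is easy to execute, or the steps of a longest
derivation. Either count may far exceed the work that the result requires, and may
be infinite for a term that has a normal form. Indeed, call-by-value is adopted
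in~\cite{AM12} because longest derivations overestimate the cost.

For orthogonal TRSs there is a classical account of the work that is required. Huet
and L\'evy~\cite{HL91} showed that every reducible term with a normal form contains a
\emph{needed} redex, and that contracting needed redexes leads to the normal form.
Neededness, however, is undecidable. Research has therefore followed two lines. One
identifies subclasses, such as the strongly sequential systems, in which a needed
redex can be found~\cite{HL91,DM05}. The other gives computable strategies that
normalise in all orthogonal systems~\cite{OD77,K89,SR93,AM96}. To our knowledge, no
strategy of the second kind is known to stay within a polynomial of the needed work.

\subsection{Motivation and Contributions}

The difficulty is visible in a small system built around Berry's non-sequential
function~\cite{B78}.

\begin{example}\label{ex:berry}
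Consider the orthogonal TRS with the following rules.
\begin{align*}
\m{ber}(\m{T},\m{F},x)&\to\m{T} & \m{wait}(\m{0},x)&\to x\\
\m{ber}(x,\m{T},\m{F})&\to\m{T} & \m{wait}(\m{s}(y),x)&\to\m{wait}(y,x)\\
\m{ber}(\m{F},x,\m{T})&\to\m{T} & \m{junk}&\to\m{ber}(\m{junk},\m{junk},\m{junk})
\end{align*}
The term
$s_n=\m{ber}(\m{wait}(\m{s}^n(\m{0}),\m{T}),\m{wait}(\m{s}^n(\m{0}),\m{F}),\m{junk})$
reduces to $\m{T}$ in $2n+3$ steps, and so do the two terms obtained by rotating its
arguments. No argument position of $\m{ber}$ is safe to evaluate first, as each may
hold $\m{junk}$. The parallel-outermost strategy finds the normal form, but
contracts at least $3^n$ redexes on the way. It suffices to evaluate the first two
arguments of every occurrence of $\m{ber}$ in parallel, but on two of the three
terms this still takes at least $2^n$ steps.
\end{example}

Some speculation is unavoidable here, and speculative steps create further
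opportunities to speculate. We show that this growth can always be kept quadratic.
We call a set of redexes a \emph{support} if, as far as the left-hand sides can tell,
it might contain all present redexes that an evaluation will contract. Our key
observation is that orthogonality forces \emph{any two supports to intersect}. A
shortest derivation provides a small support, which we do not know. Contracting all
members of any other support therefore performs at least one of its steps, and we
are free to choose that other support to be small as well. This yields the following
results.

\begin{description}[leftmargin=0.3cm]
\item[A polynomially optimal strategy.]
In every orthogonal TRS, repeatedly contracting a least support reaches the normal
form in at most $k(k+1)/2$ steps with sharing, where $k$ is the length of a shortest
normalising derivation (Theorem~\ref{t:main}). The bound depends neither on the TRS
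nor on the size of the term. Like the strategies for strongly sequential systems,
ours is \emph{blind}: it chooses redexes from the current term and the left-hand sides
alone.

\item[Invariance without sequentiality.]
Dynamic programming finds a support whose size is at most the length $\ell$ of the
standard derivation. The normal form of $s$ is thus computable, as a graph, in time
polynomial in $|s|+\ell$. If only normal forms are duplicated, as in right-linear
systems, then $\ell$ can be replaced by $k$. Each of these two measures characterises
$\FP$ (Theorem~\ref{t:fp}).

\item[Optimality.]
For every $\varepsilon>0$ there are orthogonal systems on which each deterministic
blind strategy needs $k^{2-\varepsilon}$ steps (Theorem~\ref{t:lower}). Moreover,
orthogonality cannot be relaxed to allow parallel or, unless $\m{P}=\m{NP}$
(Theorem~\ref{t:por}).
\end{description}

One question remains open. For systems that duplicate reducible terms, we bound the
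number of \emph{steps} by a polynomial in $k$, but the \emph{time} spent on choosing
them only by a polynomial in $|s|+\ell$.

\subsection{Related Work}

Closest to our strategy is that of Sekar and Ramakrishnan~\cite{SR93}, who contract
\emph{necessary sets} of redexes, that is, sets of which every normalising derivation
contracts a member. Supports are necessary sets in this sense. What we add is that some
support is no larger than the remaining work, and that this gives a tight bound.
Kennaway~\cite{K89} and Antoy and Middeldorp~\cite{AM96} give computable one-step
normalising strategies. These also cover parallel or, so by Theorem~\ref{t:por} they
cannot have polynomial overhead on all systems in their scope unless $\m{P}=\m{NP}$.

Invariance for first-order rewriting is due to Dal~Lago and
Martini~\cite{DLM09,DLM09b} and to Avanzini and Moser~\cite{AM10}. Accattoli and
Dal~Lago~\cite{ADL16} prove that the length of standard derivations is invariant for
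the $\lambda$-calculus. There the next redex is the leftmost one and the difficulty
is the size of terms, whereas here the difficulty is to find the redex. The
properties of sharing that we use in Section~\ref{s:heaps} are
classical~\cite{B87,M91}. We include short proofs in the form that we need.

Two ideas come from query complexity. Querying one certificate in full, because it
must meet the true certificate, is the argument of Blum and Impagliazzo~\cite{BI87}
and Tardos~\cite{T89}; a related argument for unambiguous protocols is due to
Yannakakis~\cite{Y91}. Our lower bound iterates the pointer function of G\"o\"os,
Pitassi and Watson~\cite{GPW18}. Finally, our weights resemble the proof numbers
used in game tree search~\cite{A94}.

\subsection{Outline}

Section~\ref{s:prelim} fixes notation and the cost measures. Section~\ref{s:strategy}
defines supports and states the main theorem, which is proved in
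Sections~\ref{s:heaps}--\ref{s:weights}. Section~\ref{s:icc} derives the
characterisation of $\FP$, and Section~\ref{s:lower} contains the lower bounds. We
conclude in Section~\ref{s:conclusion}.

\section{Preliminaries}\label{s:prelim}

\subsection{Term Rewriting}

We use the standard notions of~\cite{BN98}. All TRSs are finite. The terms that we
evaluate are ground, and $|s|$ denotes the size of $s$. A \emph{pattern} is a linear
term. Patterns are always renamed apart before they are unified. Hence
$f(p_1,\dots,p_n)$ and $f(q_1,\dots,q_n)$ unify if and only if $p_i$ and $q_i$ unify
for all $i$.

A TRS is \emph{orthogonal} if its left-hand sides are patterns, the left-hand sides
of distinct rules do not unify, and no left-hand side unifies with a proper
non-variable subterm of a left-hand side. Orthogonal TRSs are confluent, so normal
forms are unique. Unless stated otherwise, $\RS$ denotes a fixed orthogonal TRS. It
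need not be a constructor system.

A pattern is \emph{rigid} if none of its non-variable subterms unifies with a
left-hand side. Subterms of rigid patterns are rigid. Ground normal forms are rigid,
and so are all proper subterms of left-hand sides.

\subsection{Rewriting as Computational Model}

We write $\sh(s)$ for the length of a shortest derivation from $s$ to a normal form.
Our second measure counts the steps of a \emph{standard} derivation, in which an
argument is rewritten only as far as is required to match a pattern. We use an
inductive presentation of these outside-in derivations~\cite{HL91}.

\begin{definition}\label{d:standard}
The judgement $s\Downarrow^n_p\sigma$, for a ground term $s$, a pattern $p$ and a
substitution $\sigma$ on the variables of $p$, is defined by the following clauses.
\begin{description}[leftmargin=1.4cm,style=sameline]
\item[(var)] $s\Downarrow^0_x\{x\mapsto s\}$.
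\item[(keep)] If $s_i\Downarrow^{n_i}_{p_i}\sigma_i$ for $i=1,\dots,a$, then
$f(s_1,\dots,s_a)\Downarrow^{n}_{f(p_1,\dots,p_a)}\bigcup_i\sigma_i$, where
$n=\sum_i n_i$.
\item[(step)] Let $f(l_1,\dots,l_a)\to r$ be a rule and let $p$ be a non-variable
pattern. If $s_i\Downarrow^{n_i}_{l_i}\sigma_i$ for $i=1,\dots,a$, and
$r\sigma\Downarrow^m_p\tau$ for $\sigma=\bigcup_i\sigma_i$, then
$f(s_1,\dots,s_a)\Downarrow^{n}_p\tau$, where $n=1+m+\sum_i n_i$.
\end{description}
We write $\st(s)$ for the least $n$ such that $s\Downarrow^n_u\varnothing$ for a
ground normal form $u$.
\end{definition}

If $s\Downarrow^n_p\sigma$, then $s$ rewrites to $p\sigma$ in $n$ steps. Hence
$\sh(s)\leqslant\st(s)$. Duplication can make the gap exponential. With the rules
$\m{d}(x)\to\m{and}(x,x)$ and $\m{and}(\m{T},\m{T})\to\m{T}$, the term
$\m{d}^n(\m{T})$ has an innermost derivation of length $2n$, while its standard
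derivation has length $2^{n+1}-2$.

Following~\cite{FG17}, we call $s$ \emph{spare} if in every derivation from $s$, each
variable that occurs more than once in the right-hand side of an applied rule is
instantiated by a normal form. In a right-linear TRS all terms are spare.

\subsection{Heaps}

We represent terms by graphs in which nothing is overwritten or deleted.

\begin{definition}
A \emph{heap} is a finite set of nodes with a distinguished \emph{root} $\rho$. Each
node $v$ has a function symbol as its \emph{label} and has \emph{successors}
$v.1,\dots,v.a$, where $a$ is the arity of the label. Some nodes, called
\emph{contracted}, also have a \emph{forward pointer} $\fwd(v)$. Successor edges and
forward pointers together form an acyclic graph. The \emph{height} of a node is the
length of a longest path that starts at it.
\end{definition}

Following forward pointers from $v$ as long as possible leads to an uncontracted node
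$\res(v)$. The \emph{term} of $v$ is $[v]=f([w.1],\dots,[w.a])$, where $w=\res(v)$ and
$f$ is the label of $w$. We say that $w$ \emph{occurs} at the root position of $[v]$,
and define occurrences at the other positions recursively. The heap \emph{represents}
$[\rho]$, and it is \emph{final} if $[\rho]$ is a normal form. The \emph{initial heap}
$H_s$ is the syntax tree of $s$.

A node $v$ \emph{matches} a pattern $p$ if $[v]$ is an instance of $p$. The
\emph{binding} of the match sends the variables of $p$ to nodes. It is $\{x\mapsto v\}$
if $p=x$. If $p=f(p_1,\dots,p_a)$, it is the union of the bindings with which the nodes
$\res(v).i$ match the patterns $p_i$. A node $v$ with label $f$, contracted or not,
\emph{fits} the rule $f(l_1,\dots,l_a)\to r$ if $v.i$ matches $l_i$ for all $i$. The
binding is again the union. By orthogonality a node fits at most one rule. A
\emph{redex} is an uncontracted node that fits a rule.

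\begin{definition}
Let $v$ be a redex that fits $l\to r$ with binding $\beta$. To \emph{contract} $v$, we
add a copy of $r$ with one new node $(v,\pi)$ for each non-variable position $\pi$ of
$r$, in which each variable $x$ stands for the existing node $\beta(x)$. We then let
$\fwd(v)$ be the root of this copy. A heap $H'$ \emph{extends} $H$ if it arises from
$H$ by zero or more contractions.
\end{definition}

Each node $\beta(x)$ was already reachable from $v$ by a non-empty path, so contraction
preserves acyclicity. It rewrites $[\rho]$ at all occurrences of $v$, and it adds a
number of nodes bounded in terms of $\RS$. From now on every heap extends some initial
heap $H_s$. In particular, a final heap represents the normal form of $s$.

\section{The Support Strategies}\label{s:strategy}

A \emph{goal} is a rigid pattern or the special symbol $\nf$, which stands for an
unknown normal form. A term with root symbol $f$ can reach a goal in two ways. It may
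keep its root, or it may be rewritten at the root by some rule. Each way imposes goals
on the arguments.

\begin{definition}
Let $f$ have arity $a$ and let $g$ be a non-variable goal. The \emph{shapes} for $f$
and $g$ are the following $a$-tuples of goals.
\begin{enumerate}
\item The \emph{keeping shape} is $(p_1,\dots,p_a)$ if $g=f(p_1,\dots,p_a)$, and
$(\nf,\dots,\nf)$ if $g=\nf$. In all other cases there is no keeping shape.
\item Each rule $f(l_1,\dots,l_a)\to r$ gives a \emph{rule shape} $(l_1,\dots,l_a)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{d:support}
Let $X$ be a set of redexes of a heap $H$, let $v$ be a node and put $w=\res(v)$. Then
$X$ \emph{supports} $(v,g)$ if one of the following holds:
\begin{enumerate}
\item $g$ is a variable;
\item $g$ is not a variable, $w$ is a redex and $w\in X$;
\item $g$ is not a variable, $w$ is not a redex, and there is a shape $(g_1,\dots,g_a)$
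for the label of $w$ and $g$ such that $X$ supports $(w.i,g_i)$ for all $i$.
\end{enumerate}
The \emph{weight} $\wt(v,g)$ is $0$ if $g$ is a variable. Otherwise it is $1$ if $w$ is
a redex, and else the minimum of $\sum_i\wt(w.i,g_i)$ over the shapes in the third
clause, where $\min\varnothing=\infty$. A \emph{support of $H$} is a set that supports
$(\rho,\nf)$.
\end{definition}

Both recursions descend in height, and neither refers to right-hand sides. Supersets of
supporting sets are supporting. Choosing keeping shapes throughout shows that every heap
has a support and that $\wt(\rho,\nf)$ is finite. If we start from $(\rho,\nf)$, always
follow a shape that attains the minimum, and collect the redexes reached by the second
clause, we obtain a support with at most $\wt(\rho,\nf)$ elements. We call it the
\emph{light} support; ties are broken in some fixed way.

\begin{definition}
A \emph{support strategy} starts from $H_s$ and proceeds in \emph{rounds} until the heap
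is final. In each round it chooses a support of the current heap and contracts all its
members. The \emph{least-support strategy} chooses a support of least cardinality. The
\emph{light-support strategy} chooses the light support.
\end{definition}

Lemmas~\ref{l:persist} and~\ref{l:commute} below show that the members of a support can
be contracted in any order, with the same result. The following is our main theorem.

\begin{theorem}\label{t:main}
Let $\RS$ be an orthogonal TRS and let $s$ be a ground term with normal form $u$. Put
$k=\sh(s)$ and $\ell=\st(s)$. Then $k\leqslant\ell<\infty$, and the following hold.
\begin{enumerate}
\item\label{t:main:rounds} Every support strategy reaches a heap that represents $u$
within $k$ rounds.
\item\label{t:main:least} The least-support strategy performs at most $k(k+1)/2$
contractions.
\item\label{t:main:light} The light-support strategy performs at most $k\ell$
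contractions. It runs on a deterministic Turing machine in time polynomial in $|s|+\ell$.
\item\label{t:main:spare} If $s$ is spare, the light-support strategy performs at most
$k(k+1)/2$ contractions and runs in time polynomial in $|s|+k$.
\end{enumerate}
The polynomials depend only on $\RS$.
\end{theorem}

The strategies are not given $k$ or $\ell$.

\begin{example}
Take the term $s_n$ from Example~\ref{ex:berry}. Initially all three arguments are
redexes. The keeping shape at the root has weight $3$, and each rule shape has weight
$2$. The light support may therefore contain $\m{junk}$. Once contracted, however, that
argument has weight $2$ for each of the goals $\m{T}$, $\m{F}$ and $\nf$. From then on
the shape $(\m{T},\m{F},x)$ is strictly lighter than all others. The light-support
strategy thus performs at most $2n+4$ contractions.
\end{example}

\paragraph{Proof Outline.}
Let $\kappa(H)$ be the least number of contractions that turn $H$ into a final heap. We
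call a sequence of that length a \emph{shortest completion} of $H$. In
Section~\ref{s:heaps} we show that $\kappa(H_s)\leqslant\sh(s)$, that no contraction
increases $\kappa$, and that contracting a redex of a shortest completion decreases it.
In Section~\ref{s:supports} we show that a shortest completion yields a support, and
that any two supports of a non-final heap intersect. Hence every round decreases
$\kappa$. In Section~\ref{s:weights} we bound the weights by $\st(s)$ and assemble the
proof.

\section{Derivations on Heaps}\label{s:heaps}

\begin{lemma}\label{l:persist}
Let $H'$ extend $H$ and let $v$ be a node of $H$.
\begin{enumerate}
\item\label{l:persist:match} If $v$ matches a rigid pattern in $H$, then it matches this
pattern in $H'$, with the same binding.
\item\label{l:persist:fit} If $v$ fits a rule in $H$, then it fits this rule in $H'$, with
the same binding. In particular, a redex stays a redex until it is contracted, and a
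contracted node fits the rule with which it was contracted, with the binding used then.
\item\label{l:persist:rigid} Suppose that $f(p_1,\dots,p_a)$ is rigid, that $v$ has label
$f$, and that $v.i$ matches $p_i$ in $H$ for all $i$. Then $v$ fits no rule in $H$, is
uncontracted, and matches $f(p_1,\dots,p_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (\ref{l:persist:rigid}) the node $v$ fits no rule, for otherwise
$f([v.1],\dots,[v.a])$ would be a common instance of a left-hand side and a rigid pattern.

For (\ref{l:persist:match}) it suffices to consider one contraction. By the preceding
observation, no node that occurs in $[v]$ at a non-variable position of the pattern is a
redex. The contraction changes neither labels nor successors nor existing forward
pointers, and it gives a new forward pointer only to a redex. So the same nodes occur at
these positions afterwards, and the binding is unchanged.

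The arguments of left-hand sides are rigid, so (\ref{l:persist:fit}) follows from
(\ref{l:persist:match}). By (\ref{l:persist:fit}) every contracted node fits a rule, which
gives the rest of (\ref{l:persist:rigid}).
\end{proof}

Since ground normal forms are rigid, every extension of a final heap is final.

\begin{lemma}\label{l:commute}
Two distinct redexes of a heap can be contracted in either order, with the same result.
Moreover, let $H'$ arise from $H$ by contracting $w$, and let $\kappa(H)<\infty$. Then
$\kappa(H')\leqslant\kappa(H)$, and the inequality is strict if $w$ is contracted in some
shortest completion of $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:persist}(\ref{l:persist:fit}), contracting one redex leaves the other a
redex with the same rule and binding. New nodes are named after the redex that creates
them, so both orders give the same heap.

Let $v_1,\dots,v_n$ be a shortest completion of $H$, ending in $H^*$. If $w=v_j$, then $w$
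is a redex in all heaps before the $j$-th step, and we can move its contraction to the
front by exchanging neighbours. This gives $\kappa(H')\leqslant n-1$. If $w$ is not among
the $v_j$, then it is a redex in all heaps of the sequence. Contracting it in $H^*$ gives
a final heap, and moving this contraction to the front gives $\kappa(H')\leqslant n$.
\end{proof}

A derivation on terms may treat the copies of a subterm differently, while a heap holds
only one copy. We relate the two by allowing each copy to follow forward pointers as far
as it likes.

\begin{definition}
A ground term $t$ is a \emph{view} of a node $v$, in notation $t\view v$, if this can be
derived by the following clauses.
\begin{enumerate}[label=(V\arabic*)]
\item If $v$ has label $f$ and $t_i\view v.i$ for all $i$, then $f(t_1,\dots,t_a)\view v$.
\item If $v$ is contracted and $t\view\fwd(v)$, then $t\view v$.
\end{enumerate}
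\end{definition}

Views remain views when the heap is extended.

\begin{lemma}\label{l:view}
If $p$ is rigid and $p\sigma\view v$, then $v$ matches $p$ with a binding $\beta$ such that
$x\sigma\view\beta(x)$ for all variables $x$ of $p$.
\end{lemma}

\begin{proof}
We use induction on $p$. The case of a variable is trivial. Let $p=f(p_1,\dots,p_a)$. The
derivation of $p\sigma\view v$ follows forward pointers to a node $w$ to which (V1) is
applied. So $w$ has label $f$ and $p_i\sigma\view w.i$. By the induction hypothesis each
$w.i$ matches $p_i$, with a binding as required. By
Lemma~\ref{l:persist}(\ref{l:persist:rigid}) the node $w$ is uncontracted. Hence
$w=\res(v)$, and the claim follows.
\end{proof}

\begin{lemma}\label{l:simulate}
For every ground term $s$ we have $\kappa(H_s)\leqslant\sh(s)$.
\end{lemma}

\begin{proof}
Suppose that $t\view\rho$ in $H$ and that $t$ rewrites to $t'$ by replacing an occurrence
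of $l\sigma$ with $r\sigma$. We claim that $t'\view\rho$ after at most one contraction.

The derivation of $t\view\rho$ contains, for this occurrence, a subderivation of
$l\sigma\view w$ that ends with (V1). By Lemma~\ref{l:view}, applied to the arguments of
$l$, the node $w$ fits $l\to r$ with a binding $\beta$ such that $x\sigma\view\beta(x)$ for
all variables $x$ of $l$. We contract $w$ unless it is contracted already. In both cases,
by Lemma~\ref{l:persist}(\ref{l:persist:fit}), $\fwd(w)$ is the root of a copy of $r$ built
with $\beta$. Thus $r\sigma\view\fwd(w)$, and $r\sigma\view w$ by (V2). Putting this in
place of the subderivation gives $t'\view\rho$.

We have $s\view\rho$ in $H_s$. So after at most $\sh(s)$ contractions the normal form $u$
of $s$ is a view of $\rho$. As $u$ is rigid and ground, Lemma~\ref{l:view} gives
$[\rho]=u$.
\end{proof}

\section{Supports Intersect}\label{s:supports}

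The next lemma is the core of the argument. It says that two disjoint sets cannot both
account for the evaluation of a position, unless there is nothing to evaluate there.

\begin{lemma}\label{l:disjoint}
Let $X$ and $Y$ be disjoint sets of redexes of a heap. Suppose that $X$ supports $(v,g)$
and $Y$ supports $(v,h)$.
\begin{enumerate}[label=(\alph*)]
\item If $g$ and $h$ are patterns, then they unify.
\item If $g$ is a pattern and $h\in\{g,\nf\}$, then $v$ matches $g$.
\item If $g=h=\nf$, then $[v]$ is a normal form.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three claims together, for all $X,Y,g,h$, by induction on the height of $v$.
They are trivial if $g$ or $h$ is a variable, so assume that neither is. Let $w=\res(v)$
have label $f$. If $w$ were a redex, it would belong to both $X$ and $Y$. So $w$ is not a
redex. Let $(g_1,\dots,g_a)$ and $(h_1,\dots,h_a)$ be the shapes used by $X$ and by $Y$.
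The induction hypothesis applies to each $w.i$ with the goals $g_i$ and $h_i$.

We show that both shapes are keeping shapes. Suppose that $(g_1,\dots,g_a)$ is the shape of
a rule with left-hand side $l=f(g_1,\dots,g_a)$. There are two cases.
\begin{itemize}
\item \emph{The shape of $Y$ is the shape of the same rule, or it is $(\nf,\dots,\nf)$.}
By (b), each $w.i$ matches $g_i$. So $w$ fits the rule and is a redex, a contradiction.
\item \emph{Otherwise.} Then $f(h_1,\dots,h_a)$ is the left-hand side of another rule, or
it is the rigid pattern $h$. By (a), $g_i$ and $h_i$ unify for all $i$. So $l$ unifies with
$f(h_1,\dots,h_a)$, which contradicts orthogonality or rigidity.
\end{itemize}
Exchanging the roles of $X$ and $Y$ shows that the shape of $Y$ is not a rule shape either.

Thus each of $g$ and $h$ that is a pattern has root symbol $f$, and (a) and (b) follow from
the induction hypothesis for the arguments. In case (c), all $[w.i]$ are normal forms by the
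induction hypothesis, and $w$ fits no rule. So $[v]$ is a normal form.
\end{proof}

\begin{corollary}\label{c:intersect}
Any two supports of a non-final heap have a redex in common.
\end{corollary}

It remains to find a support inside a shortest completion. We first record that the goal
$\nf$ is easier than any particular normal form.

\begin{lemma}\label{l:nf}
Let $u$ be a ground normal form. Every set that supports $(v,u)$ supports $(v,\nf)$, and
$\wt(v,\nf)\leqslant\wt(v,u)$.
\end{lemma}

\begin{proof}
We use induction on the height of $v$. At a redex the two goals are treated alike, and
elsewhere they have the same rule shapes. The keeping shape for $u$, if it exists, consists
of ground normal forms. By the induction hypothesis it can be replaced by
$(\nf,\dots,\nf)$.
\end{proof}

\begin{lemma}\label{l:completion}
Consider a sequence of contractions from $H$ to a final heap. The set $Y$ of those redexes of
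$H$ that are contracted in the sequence is a support of $H$.
\end{lemma}

\begin{proof}
We show the following for nodes $v$ of $H$ and rigid patterns $p$: if $v$ matches $p$ in some
heap of the sequence, then $Y$ supports $(v,p)$ in $H$. The lemma follows by taking $v=\rho$
and for $p$ the normal form represented by the last heap, and applying Lemma~\ref{l:nf}.

We use induction on the height of $v$ in $H$. We may assume that $p$ is not a variable. Let
$w$ be the node $\res(v)$ of $H$.

Suppose first that $w$ is contracted in the sequence. If $w$ is a redex of $H$, then $w\in Y$
and we are done. Otherwise consider the heap just before its contraction. There $w$ fits a
rule $f(l_1,\dots,l_a)\to r$, so each $w.i$ matches $l_i$. By the induction hypothesis $Y$
supports each $(w.i,l_i)$ in $H$. Hence it supports $(v,p)$ through the shape of this rule.

Suppose now that $w$ is not contracted in the sequence, and let $H'$ be a heap of the sequence
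in which $v$ matches $p=f(p_1,\dots,p_a)$. Then $\res(v)=w$ also in $H'$. So $w$ has label
$f$, and each $w.i$ matches $p_i$ in $H'$. By Lemma~\ref{l:persist}(\ref{l:persist:rigid}) the
node $w$ fits no rule in $H'$, and by Lemma~\ref{l:persist}(\ref{l:persist:fit}) it is not a
redex of $H$. By the induction hypothesis $Y$ supports $(v,p)$ through the keeping shape.
\end{proof}

\begin{lemma}\label{l:round}
Let $0<\kappa(H)<\infty$. Then $H$ has a support with at most $\kappa(H)$ elements. Contracting
all members of any support of $H$ yields a heap $H'$ with $\kappa(H')<\kappa(H)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:completion} to a shortest completion of $H$. This gives a support $Y$ with
$|Y|\leqslant\kappa(H)$. By Corollary~\ref{c:intersect}, any support $X$ contains some $w\in Y$.
By Lemma~\ref{l:commute} we may contract $w$ first. This decreases $\kappa$, and the remaining
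contractions do not increase it.
\end{proof}

\section{Weights and Standard Derivations}\label{s:weights}

Weights count a shared redex once for each occurrence that is used. A standard derivation does
the same, since it copies arguments before evaluating them. To compare the two, define the
\emph{original term} of a node $v$ with label $f$ by
\[
\orig{v}=f(\orig{v.1},\dots,\orig{v.a}),
\]
ignoring all forward pointers. It does not change when the heap is extended, and $\orig{\rho}=s$
in every extension of $H_s$. For a binding $\beta$, let $\orig{\beta}$ be the substitution
$x\mapsto\orig{\beta(x)}$. If $v$ was contracted with the rule $l\to r$ and the binding $\beta$,
then
\begin{equation}\label{e:orig}
\orig{\fwd(v)}=r\orig{\beta}.
\end{equation}

The first lemma is the standardisation theorem in the form that we need.

\begin{lemma}\label{l:standard}
If $v$ matches a rigid pattern $p$ with binding $\beta$, then
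$\orig{v}\Downarrow^n_p\orig{\beta}$ for some $n$.
\end{lemma}

\begin{proof}
We use induction on the height of $v$. If $p$ is a variable, apply (var). Otherwise, if $v$ is
uncontracted, apply the induction hypothesis to its successors and conclude by (keep). If $v$ is
contracted, then by Lemma~\ref{l:persist}(\ref{l:persist:fit}) it fits the rule with which it was
contracted, with the binding used then. Moreover, $\fwd(v)$ matches $p$ with binding $\beta$.
Apply the induction hypothesis to the successors of $v$ and to $\fwd(v)$, and conclude by
\eqref{e:orig} and (step).
\end{proof}

\begin{lemma}\label{l:weight}
Let $v$ be a node of $H$, let $p$ be rigid, and suppose that $\orig{v}\Downarrow^n_p\tau$. Then
\begin{enumerate}[label=(\alph*)]
\item in some extension of $H$, the node $v$ matches $p$ with a binding $\beta$ such that
$\orig{\beta}=\tau$;
\item $\wt(v,p)\leqslant n$ in $H$.
\end{enumerate}
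\end{lemma}

\begin{proof}
We use induction on the derivation of $\orig{v}\Downarrow^n_p\tau$, for all heaps at once. The
case (var) is trivial.

\smallskip\noindent\emph{Case} (keep).
Here $p=f(p_1,\dots,p_a)$, the label of $v$ is $f$, and
$\orig{v.i}\Downarrow^{n_i}_{p_i}\sigma_i$ for all $i$. Apply (a) to $v.1,\dots,v.a$ in turn, each
time in the heap obtained so far. By Lemma~\ref{l:persist}(\ref{l:persist:match}) we arrive at an
extension $H'$ in which every $v.i$ matches $p_i$ with a binding $\beta_i$ such that
$\orig{\beta_i}=\sigma_i$. By Lemma~\ref{l:persist}(\ref{l:persist:rigid}), in $H'$ the node $v$
fits no rule, is uncontracted, and matches $p$. This proves (a). It also shows that in $H$ the node
$v$ is neither contracted nor a redex. The keeping shape and (b) for the successors give
$\wt(v,p)\leqslant\sum_i n_i=n$.

\smallskip\noindent\emph{Case} (step).
Here $\orig{v.i}\Downarrow^{n_i}_{l_i}\sigma_i$ for a rule $f(l_1,\dots,l_a)\to r$, and
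$r\sigma\Downarrow^m_p\tau$ for $\sigma=\bigcup_i\sigma_i$. As before, we find an extension in which
$v$ fits this rule with a binding $\beta$ such that $\orig{\beta}=\sigma$. Contract $v$ unless it is
contracted already. By Lemma~\ref{l:persist}(\ref{l:persist:fit}) and \eqref{e:orig} we then have
$\orig{\fwd(v)}=r\sigma$. Since $p$ is not a variable, (a) for $\fwd(v)$ gives (a) for $v$.

For (b) we consider the state of $v$ in $H$.
\begin{itemize}
\item If $v$ is contracted, then $\fwd(v)$ is a node of $H$ with original term $r\sigma$. By the
induction hypothesis, $\wt(v,p)=\wt(\fwd(v),p)\leqslant m\leqslant n$.
\item If $v$ is a redex, then $\wt(v,p)=1\leqslant n$.
\item Otherwise the shape of the rule and the induction hypothesis give
$\wt(v,p)\leqslant\sum_i n_i\leqslant n$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:spare}
If $s$ is spare, then the light support of every extension of $H_s$ has least cardinality.
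\end{lemma}

\begin{proof}
We first show that every node whose term is reducible occurs at most once in $[\rho]$. This holds in
$H_s$. Contracting a node that does not occur in $[\rho]$ leaves all occurrences as they are. A redex
$v$ that does occur has exactly one occurrence, so its contraction is a single rewrite step on a
reduct of $s$. The new nodes occur once. Occurrences of old nodes are multiplied only inside terms
$[\beta(x)]$ for variables $x$ that occur several times in the right-hand side. These terms are normal
forms, and they remain so by Lemma~\ref{l:persist}(\ref{l:persist:match}). So the property is preserved.

If $X$ supports $(v,g)$, then $\wt(v,g)$ is at most the number of occurrences of members of $X$ in
$[v]$, by induction on Definition~\ref{d:support}. Since each redex occurs at most once in $[\rho]$,
every support $X$ satisfies $\wt(\rho,\nf)\leqslant|X|$. The light support has at most
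$\wt(\rho,\nf)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:simulate} we have $\kappa(H_s)\leqslant k$. In a final extension of $H_s$ the root
matches $u$, so $\ell$ is finite by Lemma~\ref{l:standard}.

By Lemma~\ref{l:round} every round decreases $\kappa$, which proves (\ref{t:main:rounds}). By the same
lemma, if the heap is not final after $i$ rounds, then it has a support with at most $k-i$ elements.
Summing over $i$ proves (\ref{t:main:least}). By Lemmas~\ref{l:nf} and~\ref{l:weight}, every extension
of $H_s$ satisfies
\[
\wt(\rho,\nf)\leqslant\wt(\rho,u)\leqslant\ell.
\]
So each of the at most $k$ rounds of the light-support strategy performs at most $\ell$ contractions.
If $s$ is spare, then Lemma~\ref{l:spare} and (\ref{t:main:least}) give the bound $k(k+1)/2$.

It remains to estimate the time for one round on a heap with $N$ nodes. Whether a node is a redex is
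decided by following boundedly many successor edges and chains of forward pointers. The only goals that
arise from $(\rho,\nf)$ are $\nf$ and subterms of left-hand sides, and their number depends only on
$\RS$. We tabulate the weights of all pairs of a node and such a goal, in order of increasing height. A
finite weight $\wt(v,g)$ is at most the size of $[v]$, so it has $O(N)$ bits. The light support is
found by a graph search through the table that visits each pair at most once. The heap is final if and
only if $\wt(\rho,\nf)=0$, by Lemma~\ref{l:disjoint}(c) with $X=Y=\varnothing$. Thus a round takes time
polynomial in $N$.

Finally, $N$ is at most $|s|$ plus a constant multiple of the number of contractions. The time bounds in
(\ref{t:main:light}) and (\ref{t:main:spare}) follow.
\end{proof}

\section{A Characterisation of the Polytime Functions}\label{s:icc}

A first consequence is that a polynomial bound for any one strategy carries over to the least-support
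strategy. The bound may come from a path order such as that of~\cite{AM12}, but it may also concern a
strategy that is not computable.

\begin{corollary}
Let $\RS$ be orthogonal, and let $S$ be a set of ground terms such that each $s\in S$ has some
normalising derivation of length $O(|s|^d)$. Then the least-support strategy normalises each $s\in S$
with $O(|s|^{2d})$ contractions.
\end{corollary}

For the second consequence, we represent binary words by unary symbols $\m{0}$ and $\m{1}$ and a
constant $\epsilon$. A TRS \emph{computes} $\varphi\colon\{0,1\}^*\to\{0,1\}^*$ if words are normal forms
and $\m{main}(w)$ has the normal form $\varphi(w)$ for every word $w$.

\begin{theorem}\label{t:fp}
For a function $\varphi\colon\{0,1\}^*\to\{0,1\}^*$ the following are equivalent.
\begin{enumerate}
\item $\varphi\in\FP$.
\item $\varphi$ is computed by an orthogonal TRS such that $\st(\m{main}(w))$ is polynomially bounded in
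$|w|$.
\item $\varphi$ is computed by an orthogonal TRS such that all terms $\m{main}(w)$ are spare and
$\sh(\m{main}(w))$ is polynomially bounded in $|w|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (2) or (3), Theorem~\ref{t:main} yields in polynomial time a heap that represents $\varphi(w)$. The
symbols of a word lie on a single path of this acyclic heap, so the word can be read off in polynomial
time.

Conversely, take a one-tape Turing machine that computes $\varphi$ in polynomial time. Represent a
configuration by $q(w_1,w_2)$, where $q$ is the state and the words $w_1,w_2$ over the tape alphabet are
the two halves of the tape, read outwards from the head. For each non-halting state and each pair of root
symbols of $w_1$ and $w_2$, one rule performs the corresponding transition. Add the rule
$\m{main}(y)\to q_0(\epsilon,y)$ and rules that, in the halting state, copy $w_2$ up to the first blank.
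This TRS is orthogonal and right-linear. The arguments of a state symbol are always words, so the standard
derivation has one step per transition, plus one initial step and linearly many steps for copying the
output. Hence (2) and (3) hold.
\end{proof}

The systems in (2) and (3) need not terminate, even on the terms $\m{main}(w)$, and they need not be
sequential.

\section{Lower Bounds}\label{s:lower}

\subsection{The Exponent Is Optimal}

A \emph{blind strategy} is a function that chooses the next redex of a non-final heap from the left-hand
sides of the TRS and the sequence of heaps seen so far. It learns a right-hand side only by applying the
rule. We place no restriction on the time needed to choose. The least-support and light-support strategies
are blind.

\begin{theorem}\label{t:lower}
For every $\varepsilon\in(0,1)$ there is an orthogonal, right-linear constructor TRS $\RS$ with the
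following property. For every $d$ there is a ground term $s$, over the signature of $\RS$ and fresh
constants $e_1,\dots,e_N$, such that for every blind strategy there are ground constructor terms
$u_1,\dots,u_N$ for which, in the orthogonal TRS
\[
\RS\cup\{e_j\to u_j\mid 1\leqslant j\leqslant N\},
\]
the number $k=\sh(s)$ satisfies $d\leqslant k<\infty$, and the strategy performs at least
$k^{2-\varepsilon}$ contractions on $s$.
\end{theorem}

\begin{proof}
Choose an integer $q$ with $q^\varepsilon\geqslant4$. The TRS $\RS$ has one defined symbol $\m{f}$, whose
$q^2$ argument positions we regard as the \emph{cells} of a $q\times q$ matrix. The constructors are the
constants $\m{one}$ and $\m{zero}_\bot$ and, for each cell $c$, a constant $\m{zero}_c$ and a unary symbol
$\m{start}_c$.

For each sequence $c_1,\dots,c_q$ of cells from pairwise distinct columns there is one rule. Its right-hand
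side is $x$. Its left-hand side has root $\m{f}$ and contains
\begin{itemize}
\item $\m{start}_{c_2}(x)$ in the cell $c_1$, and $\m{one}$ in all other cells of the column of $c_1$;
\item $\m{zero}_{c_{i+1}}$ in the cell $c_i$ for $1<i<q$, and $\m{zero}_\bot$ in the cell $c_q$;
\item distinct fresh variables in all remaining cells.
\end{itemize}
These are the certificates of the pointer function of~\cite{GPW18}, with an added payload $x$. Each has
$2q-1$ non-variable arguments.

To see that $\RS$ is orthogonal, take two distinct sequences $(c_i)$ and $(c'_i)$. If $c_1$ and $c'_1$ lie
in different columns, then the first left-hand side has a $\m{zero}$ symbol in the column of $c'_1$, where
the second has only $\m{one}$ and $\m{start}$ symbols. If they are different cells of one column, the
left-hand sides clash in the cell $c_1$. If $c_1=c'_1$, they clash in the cell $c_i$ for the least $i$ with
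$c_{i+1}\neq c'_{i+1}$.

Let $s$ be the complete $\m{f}$-tree of depth $d$, with $N=q^{2d}$ distinct constants $e_j$ at its leaves.
Fix a blind strategy. We choose $u_j$ at the moment when the strategy contracts $e_j$. As the strategy is
blind, it behaves in the same way on the TRS that results in the end.

Call a subterm of $s$ \emph{finished} once all constants in it have been contracted. We assign a
\emph{value} to each subterm when it becomes finished. Suppose that the contraction of $e_j$ finishes
exactly the subterms $t_0=e_j,t_1,\dots,t_h$, where $t_i$ is an argument of $t_{i+1}$. The values are
assigned from the top down.
\begin{itemize}
\item If $t_h=s$, its value is $\m{one}$. Otherwise $t_h$ occupies a cell of an unfinished parent. If the
column of this cell contains another unfinished cell, the value of $t_h$ is $\m{one}$. If not, it is
$\m{zero}_c$, where $c$ is the cell of the same parent that most recently received a $\m{zero}$ value, or
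$c=\bot$ if there is none.
\item For $i<h$, the value of $t_i$ is $\m{start}_c(z)$. Here $z$ is the value of $t_{i+1}$, and $c$ is the
cell of $t_{i+1}$ that most recently received a $\m{zero}$ value.
\end{itemize}
We let $u_j$ be the value of $t_0$.

Consider an $\m{f}$-subterm that has become finished. Each of its columns except the one completed last has
received exactly one $\m{zero}$ value, and these $q-1$ values are chained by their subscripts. The last
column consists of $\m{one}$ values and one $\m{start}$ value, which points to the head of the chain. So a
rule of $\RS$ matches the values of the arguments, and it yields the value of the subterm. By induction, a
finished subterm of depth $i$ reduces to its value in at most $(2q)^i$ steps, because
$1+(2q-1)(2q)^{i-1}\leqslant(2q)^i$.

We claim that the node of an unfinished $\m{f}$-subterm is never a redex. We use induction on the depth. The
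unfinished arguments are uncontracted, by the induction hypothesis or because they are constants $e_j$, so
their terms do not have a constructor at the root. If the term of a finished argument has a constructor at
the root, then by confluence this is the root of its value. A redex would need a column that shows only
$\m{one}$ and $\m{start}$ symbols. Such a column would be completely finished, but then it contains a
$\m{zero}$ value, as the subterm is unfinished. This proves the claim.

Only finitely many contractions are possible, so the strategy reaches a final heap. The term of an unfinished
subterm still contains a constant $e_j$, since by the claim none of the nodes above that constant has been
contracted. Hence the strategy contracts all $q^{2d}$ constants. On the other hand, $s$ reduces to $\m{one}$,
and $k\leqslant(2q)^d$. We also have $k\geqslant d$, since an $\m{f}$-subterm can be rewritten at the root only
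after one of its arguments has been. Finally, $q^\varepsilon\geqslant4$ gives
\[
k^{2-\varepsilon}\leqslant(2q)^{d(2-\varepsilon)}\leqslant q^{2d}.\qedhere
\]
\end{proof}

\subsection{Parallel Or}

A left-linear TRS is \emph{almost orthogonal} if all its overlaps are at the root and give trivial critical
pairs. Such systems are confluent, and parallel-outermost rewriting normalises in them~\cite{OD77}. The
definitions of $\sh$, $\st$ and spareness apply to them unchanged. The next theorem shows that our invariance
results do not.

\begin{theorem}\label{t:por}
There is an almost orthogonal constructor TRS with the following property. If the normal forms of spare
terminating ground terms $s$ can be computed, as graphs, in time polynomial in $|s|+\st(s)$, then
$\m{P}=\m{NP}$.
\end{theorem}

\begin{proof}
Take a polynomial time Turing machine that checks whether an assignment $\alpha$ satisfies a propositional
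formula $\psi$. Encode it as in the proof of Theorem~\ref{t:fp}, so that $q_0(\psi,\alpha)$ reduces to
$\m{T}$ or $\m{F}$ by a standard derivation of polynomial length. Add the following rules, where $\m{z}$ and
$\m{s}$ build numerals.
\begin{align*}
\m{or}(\m{T},x)&\to\m{T} & \m{try}(\m{z},x,y)&\to q_0(x,y)\\
\m{or}(x,\m{T})&\to\m{T} &
\m{try}(\m{s}(n),x,y)&\to\m{or}\bigl(\m{try}(n,x,\m{0}(y)),\m{try}(n,x,\m{1}(y))\bigr)
\end{align*}
The only overlap is the trivial one at $\m{or}(\m{T},\m{T})$. For a formula $\psi$ with $m$ variables, let
$s=\m{try}(\m{s}^m(\m{z}),\psi,\epsilon)$. This term is terminating, and it is spare because only constructor
terms are duplicated. Its normal form is $\m{T}$ if and only if $\psi$ is satisfiable.

If $\psi$ is satisfiable, a standard derivation follows a satisfying assignment. It uses two steps per
variable, one step to start the machine, and then the steps of the machine. So $\st(s)$ is bounded by a fixed
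polynomial in $|\psi|$. To decide satisfiability, run the supposed algorithm for the corresponding polynomial
time and accept if it has returned $\m{T}$.
\end{proof}

Since $\sh(s)\leqslant\st(s)$, the same holds for shortest derivations. In terms of supports, what fails is
Corollary~\ref{c:intersect}: the two rules for $\m{or}$ give disjoint supports.

\section{Conclusion and Future Work}\label{s:conclusion}

We have shown that every orthogonal TRS can be evaluated with at most quadratically many steps in the length
of a shortest derivation, and that no smaller exponent is possible for deterministic blind strategies. The
length of standard derivations is an invariant cost model for all orthogonal TRSs, and the length of shortest
derivations is one for spare terms. Sequentiality therefore affects these costs only by a polynomial, whereas
a single trivial overlap makes evaluation $\m{NP}$-hard.

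We do not know whether the length of shortest derivations is invariant when reducible terms may be duplicated.
By Lemma~\ref{l:round} it would suffice to find, in polynomial time, a support whose size is polynomial in
that of a least support. Our weights do not guarantee this, since they count a shared redex many times. It is
also open whether randomisation lowers the exponent in Theorem~\ref{t:lower}, and whether supports can be
combined with the sharing techniques of~\cite{ADL16} to treat orthogonal higher-order systems.

\begin{thebibliography}{99}

\bibitem{ADL16}
B.~Accattoli and U.~Dal~Lago.
(Leftmost-outermost) beta reduction is invariant, indeed.
\emph{Logical Methods in Computer Science}, 12(1), 2016.

\bibitem{A94}
L.~V. Allis, M.~van~der~Meulen, and H.~J. van~den~Herik.
Proof-number search.
\emph{Artificial Intelligence}, 66(1):91--124, 1994.

\bibitem{AM96}
S.~Antoy and A.~Middeldorp.
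A sequential reduction strategy.
\emph{Theoretical Computer Science}, 165(1):75--95, 1996.

\bibitem{AM10}
M.~Avanzini and G.~Moser.
Closing the gap between runtime complexity and polytime computability.
In \emph{Proc.\ of 21st RTA}, volume~6 of \emph{LIPIcs}, pages 33--48, 2010.

\bibitem{AM12}
M.~Avanzini and G.~Moser.
Polynomial path orders: A maximal model.
arXiv:1209.3793, 2012.

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{B87}
H.~P. Barendregt, M.~C. J.~D. van~Eekelen, J.~R.~W. Glauert, J.~R. Kennaway,
M.~J. Plasmeijer, and M.~R. Sleep.
Term graph rewriting.
In \emph{Proc.\ of PARLE}, volume 259 of \emph{LNCS}, pages 141--158, 1987.

\bibitem{B78}
G.~Berry.
Stable models of typed $\lambda$-calculi.
In \emph{Proc.\ of 5th ICALP}, volume~62 of \emph{LNCS}, pages 72--89, 1978.

\bibitem{BI87}
M.~Blum and R.~Impagliazzo.
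Generic oracles and oracle classes.
In \emph{Proc.\ of 28th FOCS}, pages 118--126, 1987.

\bibitem{DLM09}
U.~Dal~Lago and S.~Martini.
On constructor rewrite systems and the lambda-calculus.
In \emph{Proc.\ of 36th ICALP}, volume 5556 of \emph{LNCS}, pages 163--174, 2009.

\bibitem{DLM09b}
U.~Dal~Lago and S.~Martini.
Derivational complexity is an invariant cost model.
In \emph{Proc.\ of 1st FOPARA}, 2009.

\bibitem{DM05}
I.~Durand and A.~Middeldorp.
Decidable call-by-need computations in term rewriting.
\emph{Information and Computation}, 196(2):95--126, 2005.

\bibitem{FG17}
F.~Frohn and J.~Giesl.
Analyzing runtime complexity via innermost runtime complexity.
In \emph{Proc.\ of 21st LPAR}, 2017.

\bibitem{GPW18}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number.
\emph{SIAM Journal on Computing}, 47(6):2435--2450, 2018.

\bibitem{HL91}
G.~Huet and J.-J. L\'evy.
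Computations in orthogonal rewriting systems, I and II.
In \emph{Computational Logic: Essays in Honor of Alan Robinson}, pages 395--443.
MIT Press, 1991.

\bibitem{K89}
J.~R. Kennaway.
Sequential evaluation strategies for parallel-or and related reduction systems.
\emph{Annals of Pure and Applied Logic}, 43(1):31--56, 1989.

\bibitem{M91}
L.~Maranget.
Optimal derivations in weak lambda-calculi and in orthogonal term rewriting systems.
In \emph{Proc.\ of 18th POPL}, pages 255--269, 1991.

\bibitem{OD77}
M.~J. O'Donnell.
\emph{Computing in Systems Described by Equations}, volume~58 of \emph{LNCS}.
Springer, 1977.

\bibitem{SR93}
R.~C. Sekar and I.~V. Ramakrishnan.
Programming in equational logic: Beyond strong sequentiality.
\emph{Information and Computation}, 104(1):78--109, 1993.

\bibitem{T89}
G.~Tardos.
Query complexity, or why is it difficult to separate
$\mathrm{NP}^A\cap\mathrm{coNP}^A$ from $\mathrm{P}^A$ by random oracles $A$?
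\emph{Combinatorica}, 9(4):385--392, 1989.

\bibitem{Y91}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{Journal of Computer and System Sciences}, 43(3):441--466, 1991.

\end{thebibliography}

\end{document}
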